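\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}\newcommand{\Sch}{\mathcal S}
\newcommand{\FF}{\mathcal F}\newcommand{\II}{\mathcal I}
\newcommand{\fa}{\mathfrak a}\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Kl}{Kl}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf A Voronoi summation formula for all automorphic forms on $SL(n)$ and its covers}
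\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We extend the Voronoi formula of Miller and Schmid from cusp forms for $GL(n,\Z)$ to every automorphic form, cuspidal or not, for every arithmetic subgroup, congruence or not, of $SL(n)$ over a number field or of its universal cover. The hyperkloosterman sums acquire power residue symbols, and the constant terms supply the term $r=0$ of the dual sum.
\end{abstract}

\section{Introduction}

A Voronoi formula converts an additively twisted sum of Fourier coefficients into a dual sum, in which the twist has become an exponential sum and the test function has undergone an integral transform. Miller and Schmid \cite{MS} proved such a formula for cusp forms for $GL(n,\Z)$. Their hypotheses of full level and cuspidality have since been relaxed with the help of Euler products, by using either the uniqueness of Whittaker models or the Hecke relations. Neither tool is available in half-integral weight or for noncongruence subgroups. Moreover the best known forms of those kinds, theta functions and Eisenstein series, are not cuspidal. We prove a formula that makes no assumption on the form or on the arithmetic group. We first describe its ingredients.

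Let $n\ge3$, let $F$ be a number field with ring of integers $\OO$, and put $K=F\otimes\R$. Write $e(x)=e^{2\pi ix}$, $\psi(x)=e(\Tr_{K/\R}x)$ and $|x|=|\Nm_{K/\R}x|$, and give $K$ the self-dual measure. Let $G$ be the universal cover of $SL(n,K)$, which is a finite cover. The elementary matrices lift uniquely to homomorphisms $e_{ij}:K\to G$. Those with $i<j$ generate a copy $N$ of the upper unipotent group; on $N$ and its coordinate subgroups we use the product measure. Put $e_j=e_{j,j+1}$ and
\[
w_j(q)=e_j(-\tfrac1q)\,e_{j+1,j}(q)\,e_j(-\tfrac1q),\quad w_j=w_j(1),\quad w=w_{n-1}\cdots w_1,\quad u(x)=\prod_{j=1}^{n-1}e_{1,j+1}(x_j).
\]
Let $T$, $B_-$, $G_F$, $\G$ be the preimages in $G$ of the diagonal group, the lower triangular group, $SL(n,F)$ and $SL(n,\OO)$. Set $\delta(b)=\prod_{i<j}|b_{ii}/b_{jj}|$. For any continuous representation $\sigma$ of $B_-$ on a finite dimensional space $E$, let $\pi$ denote right translation on
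\[
I(\sigma)=\{\xi\in C^\infty(G,E)\mid \xi(bg)=\delta(b)^{-1/2}\sigma(b)\xi(g)\ \text{ for } b\in B_-\}.
\]
An \emph{automorphic distribution} is a continuous linear map $\tau:I(\sigma)\to V$ with $\tau\circ\pi(\gamma)=\rho(\gamma)\tau$ for $\gamma\in\G$, where $(\rho,V)$ is a finite dimensional representation of $\G$ with finite image. We let $M$ be the exponent of $\rho(\G)$.

Every automorphic form for a finite index subgroup $\G'\subset\G$ is a component of some $g\mapsto\tau(\pi(g)\xi)$. Indeed, by theorems of Casselman and Wallach \cite[\S\S4.2, 11.6, 11.9]{Wa}, the Harish-Chandra module it generates is a quotient of that of some $I(\sigma)$, and the quotient map extends continuously from $I(\sigma)$ to $C^\infty(\G'\backslash G)$. Evaluation on $\G'\backslash\G$ gives $\tau$.

For $k\in K^{n-1}$ let $\psi_k(u)=\psi(\sum k_ju_{j,j+1})$. A continuous linear map $\lambda:I(\sigma)\to V$ has \emph{index} $k$ if $\lambda\circ\pi(u)=\psi_k(u)\lambda$ for $u\in N$. The Schwartz space $\Sch(N,E)$ embeds in $I(\sigma)$, by extension by zero outside $B_-N$. On it
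\[
\lambda=A(\lambda)J_k,\qquad J_k\xi=\int_N\xi(u)\psi_k(u)^{-1}du,
\]
for a unique $A(\lambda)\in\operatorname{Hom}(E,V)$. If $k=(c,r)$ with $c\in(K^\times)^{n-2}$, and $f\in\Sch(K,E)$, we also put
\begin{equation}\label{p}
p_\lambda(f)=\int_{K^{n-2}}\lambda\big(\pi(w\,u(0,z))\xi\big)\,dz,
\end{equation}
where $\xi\in\Sch(N,E)$ satisfies $J_{(x,c)}\xi=f(x)$ for all $x\in K$. By lemmas \ref{decay} and \ref{local} this is a well defined tempered distribution. For $g\in G_F$ and $k\in F^{n-1}$, let $\tau^g=\tau\circ\pi(g^{-1})$, and let $\tau^g_k$ be the mean value over $N$ of the periodic function $\psi_k(u)^{-1}\tau^g\circ\pi(u)$. It has index $k$. The Fourier coefficients of $\tau$ are the $A_k=A(\tau_k)$.

The second ingredient is the integral transform. For $x\in K^\times$ the element $b_j(x)=e_j(x)w_je_j(1/x)$ lies in $B_-$, and its image has the diagonal block $\left(\begin{smallmatrix}x&0\\1&1/x\end{smallmatrix}\right)$. Define
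\begin{equation}\label{H}
\begin{gathered}
\FF_a g(y)=\int_Kg(x)\psi(axy)\,dx,\qquad \II_jg(x)=|x|^{-1}\sigma(b_j(x))\,g(-1/x),\\
H_c=\FF_{-1}\,\II_{n-1}\,\FF_{c_{n-2}}\,\II_{n-2}\cdots\FF_{c_1}\,\II_1\,\FF_1 .
\end{gathered}
\end{equation}
Each Fourier transform is taken in the sense of tempered distributions and then restricted to $K^\times$. By lemma \ref{space}, $H_c$ takes Schwartz functions to smooth functions on $K^\times$ that decay rapidly at infinity.

The last ingredient is the hyperkloosterman sum. Fix representatives of the ideal classes, including $\OO$, and for each nonzero ideal fix an expression as a multiple of one of them. A \emph{chain} $\fQ$ is a sequence $\OO\supset\fQ_1\supset\dots\supset\fQ_{n-1}\ne0$ of ideals, with the fixed expressions $\fQ_j=Q_j\fa_j$. With $Q_0=1$ and $\fQ_0=\fa_0=\OO$, put
\[
q_j=Q_j/Q_{j-1},\qquad \fq_j=\fQ_j\fQ_{j-1}^{-1},\qquad Q=Q_{n-1},\qquad t=w_{n-1}(q_{n-1})\cdots w_1(q_1)\,w^{-1}.
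\]
The element $t$ lifts $\diag(q_1^{-1},\dots,q_{n-1}^{-1},Q)$. For each of the finitely many tuples $\fa=(\fa_j)$, fix $g_\fa\in G_F$ carrying the lattice of row vectors
$\fa_0\fa_1^{-1}\oplus\dots\oplus\fa_{n-2}\fa_{n-1}^{-1}\oplus\fa_{n-1}$ onto $\OO^n$. For class number one take $g_\fa=1$. The coefficients at this cusp are
\[
A^\fa_k=A(\tau^{g_\fa}_k),\qquad\text{and}\qquad P^\fa_d=p_\lambda\ \text{ with }\ \lambda=\tau^{g_\fa}_{(d,0)}.
\]
Say that $x\in F^{n-1}$ \emph{belongs to} $\fQ$ if $\OO+x_1\OO+\dots+x_j\OO=\fQ_j^{-1}$ for all $j$. In terms of $s_j=Q_jx_j$ this means $s_j\fa_j+\fq_j=\OO$ for all $j$. Choose $\bar s_j\in\fa_j$ with $s_j\bar s_j\equiv1\bmod\fq_j$, and set $s_n=1$ and
\[
\gamma_j=e_j(\bar s_j/q_j)\,w_j(q_j)\,e_j(s_j/q_j),\qquad\gamma=\gamma_{n-1}\cdots\gamma_1 .
\]
Thus $\gamma_j$ lifts the block $\left(\begin{smallmatrix}\bar s_j&*\\q_j&s_j\end{smallmatrix}\right)$. Summing over the $x$ that belong to $\fQ$, with $x_1=\alpha$ and with $x_2,\dots,x_{n-1}$ taken modulo $M\OO$, define
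\begin{equation}\label{S}
S_\fQ(\alpha;k)=\prod_{j=1}^{n-2}\vol(K/MQ_j\OO)^{-1}\ \sum_x\psi\Big(\sum_{j=1}^{n-1}\frac{k_j\bar s_js_{j+1}}{q_j}\Big)\,\rho(\gamma^{-1}g_\fa).
\end{equation}
On the image of $\tau_k^{g_\fa}$ the summands do not depend on the representatives $x_j$, $\bar s_j$; see lemma \ref{bruhat}.

\begin{thm}\label{main}
Let $\tau$ be any automorphic distribution, $\alpha\in F$, $c\in(F^\times)^{n-2}$ and $f\in\Sch(K,E)$. Then
\begin{multline*}
\sum_{r\in F}\psi(-r\alpha)\,A_{(r,c)}f(r)
=\sum_\fQ\bigg\{\frac1{|Q|}\sum_{r\in F^\times}S_\fQ(\alpha;d,r)\,A^\fa_{(d,r)}\,\sigma(t)\,H_cf\Big(\frac r{q_{n-1}Q}\Big)\\
+|q_1|\,S_\fQ(\alpha;d,0)\,P^\fa_d\big(\sigma(w^{-1}tw)f(q_1Q\,\cdot)\big)\bigg\}.
\end{multline*}
Here $\fQ$ runs over the chains with $\fQ_1=(\OO+\alpha\OO)^{-1}$, and $d_j=c_jq_j/q_{j+1}$. Only finitely many chains contribute, and all sums converge absolutely.

The distribution $P^\fa_d$ vanishes if $\tau^{g_\fa}$ has no constant term along the parabolic of type $(n-1,1)$. On $K^\times$ it is always a finite combination of quasi-characters times monomials in the $\log|x|_v$, $v\mid\infty$. If $\sigma$ is irreducible, and its differential at an embedding $\iota:F\to\C$ is $(\nu_1,\dots,\nu_n)$ with $\sum\nu_j=0$, then
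\begin{equation}\label{euler}
\prod_{j=1}^n\Big(x_\iota\frac{\partial}{\partial x_\iota}+\nu_j-\nu_1\Big)P^\fa_d=0 .
\end{equation}
\end{thm}

To compare with \cite{MS}, take $F=\Q$, $Q_j>0$, and $\sigma(b)=\prod\chi_j(b_{jj})$ with quasi-characters $\chi_j$ of $\R^\times$ whose product is $1$. For $f\in\chi_1\Sch(\R)$ put
\begin{gather*}
a_k=A_k\prod_{j=1}^{n-1}(\chi_1\cdots\chi_j)(k_j)^{-1},\qquad
\mathbf a_d(f)=P_d(f/\chi_1)\prod_{j=1}^{n-2}(\chi_1\cdots\chi_{j+1})(d_j)^{-1},\\
f^\natural(y)=\int_{\R^n}f\Big(\frac{y_1\cdots y_n}y\Big)\prod_{j=1}^n e(-y_j)\chi_j(y_j)^{-1}dy_j .
\end{gather*}
The last expression is the transform of \cite{MS}, and is to be read as a repeated Fourier transform. The product $a_{r,c}f(r)$ makes sense at $r=0$, since $\chi_1(r)$ cancels.

\begin{cor}\label{overQ}
For coprime integers $a$ and $q=q_1>0$, and positive $c_j$,
\[
\sum_ra_{r,c}\,e\big(-\tfrac{ra}q\big)f(r)=q\!\!\sum_{q_2,\dots,q_{n-1}\ge1}\bigg\{\sum_{r\ne0}S(d,r)\frac{a_{d,r}\,f^\natural(r\Delta)}{|r|d_1\cdots d_{n-2}}+S(d,0)\,\mathbf a_d\big(f(\tfrac{d_1\cdots d_{n-2}}\Delta\,\cdot)\big)\bigg\},
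\]
where $S(k)=S_\fQ(a/q;k)$ and $\Delta=q^{-n}\prod_jd_j^{\,n-j}c_j^{\,j+1-n}$.
\end{cor}

If $\rho$ is trivial and the $c_j$ are integers, only integral $(d,r)$ occur, and $S$ is the usual hyperkloosterman sum over $s_j\in(\Z/q_j\Z)^\times$, $j\geq2$. For cusp forms the terms $r=0$ vanish. What remains is the main theorem of \cite{MS}, for the same test functions, with the indices numbered from the other end.

Another proof of that theorem in the spherical case, for $c_j=1$, is due to Goldfeld and Li \cite{GL}. Ichino and Templier \cite{IT} extended it to cuspidal automorphic representations of $GL(n)$ over number fields, and Corbett \cite{Co} allowed the level and the modulus to share primes. For the local transforms involved see \cite{JL,SW}. K\i ral and Zhou \cite{KZ} derived the formula from Hecke relations and twisted functional equations, which covers certain Eisenstein series. Miller and Zhou \cite{MZ} deduced balanced versions. In rank one there are formulas at arbitrary cusps \cite{AC1}, in half-integral weight \cite{AC2}, and for cubic metaplectic forms \cite{Dunn}. For $n\ge3$ we know of no earlier formula for a noncongruence subgroup, for a covering group, or for a general noncuspidal form. Our theorem does not replace the local analysis of \cite{Co}: it expresses the dual side through coefficients at the various cusps, and does not evaluate these by $\varepsilon$-factors.

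Section \ref{sec:adelic} evaluates the sums \eqref{S}. Away from a fixed set of primes they are hyperkloosterman sums twisted by $m$-th power residue symbols. To a prime modulus they become elementary when $m=n-1$; for instance, half-integral weight forms on $SL(3)$ lead to Sali\'e sums. The appendix computes $\mathbf a_d$ for Eisenstein series of full level with simple poles. One further consequence locates the poles of additive twists, in any level and in integral or half-integral weight.

\begin{cor}\label{poles}
Let $F=\Q$ and let $\sigma$ be irreducible. Then
$\prod_{j=1}^n(s-1+\nu_j)\sum_{r>0}A_{(r,c)}e(-r\alpha)r^{-s-\nu_1}$ extends to an entire function.
\end{cor}

The Eisenstein series with $L$-function $\prod\zeta(s+\nu_j)$ shows that no factor can be omitted.

The proof uses the chain of Fourier components $R_j$, $S_j$ of \cite{MS}, and the operators in \eqref{H} are vector valued versions of those in \cite{MS0}. We link the components on smooth vectors, by the exchange of roots that goes back to Jacquet, Piatetski-Shapiro and Shalika; see \cite[appendix]{MS} and \cite[\S7.1]{GRS}. The main analytic step of \cite{MS} is a vanishing to infinite order along Schubert cells, which fails for noncuspidal forms. In its place we compute \eqref{p} on test functions that never meet the singularities, and pass to all test functions by a convolution argument. This requires no uniqueness of Whittaker functionals.

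\section{Automorphic distributions}

The space $I(\sigma)$ is a smooth Fr\'echet representation of moderate growth: for each continuous seminorm $\|\cdot\|_0$ there are $B$ and $\|\cdot\|_1$ with $\|\pi(g)\xi\|_0\le\|g\|^B\|\xi\|_1$. The embedding of $\Sch(N,E)$ is continuous, because the Lie algebra acts on $C^\infty(N,E)$ by differential operators with polynomial coefficients and $\sigma$ grows polynomially. For $x\in K$ we write $|x|_v$ for the usual absolute value of $x_v$, and $\|x\|=\max_v|x|_v$.

Let $U$ be a rational unipotent subgroup and $\eta$ a character of $U$ that is trivial on an arithmetic lattice. The \emph{$(U,\eta)$-component} of $\tau$ is the mean value of $\eta(u)^{-1}\tau\circ\pi(u)$, taken modulo any sufficiently small arithmetic lattice in $U$. Mean values are unchanged under conjugation by elements of $G_F$ that normalize $U$. In particular, with $k\cdot t=(k_jt_j/t_{j+1})_j$,
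\begin{equation}\label{borel}
\big(\tau\circ\pi(\upsilon t)\big)_{k\cdot t}=\psi_k(\upsilon)\,\tau_k\circ\pi(t)\qquad(\upsilon\in N\cap G_F,\ t\in T\cap G_F).
\end{equation}
Here and in the next lemma, $\tau$ may be replaced by any translate $\tau^g$. Note that $(\tau^g)^h=\tau^{hg}$.

Fix $c$, let $N_j=\{u\in N\mid u_{j,j+1}=0\}$, and define
\[
\eta_j(u)=\psi\Big(\sum_{i<j}c_iu_{i,i+1}-c_ju_{j,j+2}+\sum_{i>j}c_iu_{i+1,i+2}\Big)\qquad(0\le j\le n-1),
\]
omitting the middle term for $j=0$ and $j=n-1$. This function is a character on $N_j$ and on $N_{j+1}$, and $\eta_0=\psi_{(0,c)}$, $\eta_{n-1}=\psi_{(c,0)}$. The element $w_j$ normalizes $N_j$, and matrix multiplication gives
\begin{gather}
\eta_j(w_juw_j^{-1})=\eta_{j-1}(u)\qquad(u\in N_j),\label{flip}\\
e_{j+1}(z)e_j(x)=e_j(x)e_{j+1}(z)e_{j,j+2}(-xz),\qquad\eta_j(e_{j,j+2}(-xz))=\psi(c_jxz).\label{comm}
\end{gather}
The groups $e_j(K)$ and $e_{j+1}(K)$ normalize $N_j\cap N_{j+1}$ and fix the restriction of $\eta_j$ to it. For rational $c$, let $R_j\tau$ be the $(N_{j+1},\eta_j)$-component of $\tau$ and $S_j\tau$ the $(N_j,\eta_j)$-component.

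\begin{lem}\label{chain}
We have $R_0\tau=\sum_{r\in F}\tau_{(r,c)}$, $\ S_{n-1}\tau=\sum_{r\in F}\tau_{(c,r)}$, and $R_{j-1}\tau=S_j(\tau^{w_j})\circ\pi(w_j)$. If $1\le j\le n-2$ and $\tau$ is invariant under $e_{j+1}(M\OO)$, then
\[
S_j\tau=\vol(K/M\OO)^{-1}\sum_{x\in F/M\OO}\int_KR_j(\tau^{e_{j+1}(x)})\circ\pi(e_{j+1}(z))\,dz .
\]
These expressions converge absolutely on each $\xi\in I(\sigma)$.
\end{lem}

\begin{proof}
The first two identities are Fourier expansions of smooth periodic functions on $e_1(K)$ and $e_{n-1}(K)$. The third follows from \eqref{flip}. For the last, let $\Pi$ be the $(N_j\cap N_{j+1},\eta_j)$-component of $\tau$, so that $S_j\tau$ is the mean value of $\Pi\circ\pi(e_{j+1}(z))$ over $K/M\OO$. The Fourier coefficient of $y\mapsto\Pi\circ\pi(e_j(y))$ at the frequency $c_jx$ is the component of $\tau$ along $N_{j+1}$ for the character
\[
\eta_j(u)\,\psi(c_jxu_{j,j+1})=\eta_j\big(e_{j+1}(x)\,u\,e_{j+1}(-x)\big).
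\]
It therefore equals $R_j(\tau^{e_{j+1}(x)})\circ\pi(e_{j+1}(x))$. Hence
\[
\Pi\big(\pi(e_{j+1}(z))\xi\big)=\sum_{x\in F}R_j(\tau^{e_{j+1}(x)})\big(\pi(e_{j+1}(x+z))\xi\big).
\]
By smoothness this converges absolutely and locally uniformly in $z$. Integrate over a fundamental domain for $M\OO$ and unfold.
\end{proof}

The next lemma is the usual gauge estimate; compare \cite{JS}. It allows $r=0$.

\begin{lem}\label{decay}
Given $c\in(K^\times)^{n-2}$, a continuous seminorm $\|\cdot\|_0$ and $L>0$, there is a continuous seminorm $\|\cdot\|'$ such that
\[
\big\|\lambda\big(\pi(w\,u(0,z))\xi\big)\big\|\le\|\xi\|'\,(1+\|z\|)^{-L}(1+\|r\|)^{-L}
\]
for all $r\in K$ and all $\lambda$ of index $k=(c,r)$ that are bounded by $\|\cdot\|_0$.
\end{lem}

\begin{proof}
Write $z=(z_2,\dots,z_{n-1})$, and let $w\,u(0,z)=\upsilon t\omega$ be the Iwasawa decomposition. At a place $v$ put $\varrho_j=(1+\sum_{2\le i\le j}|z_i|_v^2)^{1/2}$. The rows of $w\,u(0,z)$ are the negatives of the last $n-1$ unit vectors, followed by $(1,0,z)$. So $t_{j+1}\cdots t_n=\varrho_j$ at $v$, and $y_j=t_j/t_{j+1}$ satisfies
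\[
\varrho_{n-1}=\prod_{j\le n-2}y_j^{\,n-1-j},\qquad y_{n-1}\ge\varrho_{n-1}^{-2}.
\]
Thus $\|z\|$, $\|t\|$ and $\|r\|$ are $\ll_c$ a fixed power of $Y=1+\max_j\|k_jy_j\|$.

Let $X$ be the Lie algebra element with entry $x\in K$ in position $(j,j+1)$. Applying $\operatorname{Ad}(\omega^{-1})X$ to $\xi$ multiplies $\lambda(\pi(t\omega)\xi)$ by $2\pi i\Tr(k_jy_jx)$. Doing this repeatedly and using moderate growth, we bound $\lambda(\pi(t\omega)\xi)$ by $\|t\|^BY^{-L'}$ times a seminorm of $\xi$, with $L'$ arbitrary and $B$ fixed.
\end{proof}

\section{The integral transform}

This section is purely local. Let $\mathcal M_B$ be the space of smooth $g:K^\times\to E$ such that $Dg(x)\prod_v|x|_v^{b_v}$ is bounded for every invariant differential operator $D$ on $K^\times$ and all $b_v\ge B$. Then $\Sch(K,E)\subset\mathcal M_0$. Let $\Sch_0\subset\Sch(K,E)$ consist of the functions vanishing to infinite order on $K-K^\times$. The space $C_c^\infty(K^\times,E)$ is dense in $\Sch_0$. Let $K_+\subset K^\times$ be the group of elements all of whose components are positive reals.

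The matrix entries of $\sigma(b_j(x))$ are finite functions on $K^\times$, that is, their translates span a finite dimensional space. To see this, write $b_j(x)$ as $e_{j+1,j}(1/x)$, which acts unipotently on $E$, times an element of $T$. In particular $\II_j$ maps $\Sch_0$ continuously to itself.

\begin{lem}\label{space}
For $B\ge0$ and $a\in K^\times$, the operator $\FF_a\II_j$ maps $\mathcal M_B$ continuously to some $\mathcal M_{B'}$. Hence $H_c$ maps $\Sch(K,E)$ continuously to some $\mathcal M_B$.
\end{lem}

\begin{proof}
By the preceding remark there is $B_1\ge0$ with $D\II_jg(x)\ll\prod|x|_v^{b_v}$ for all $D$ and all $b_v\ge B_1$. In particular $\II_jg$ is tempered. Decompose it by a smooth dyadic partition of unity into pieces supported where $|x|_v\asymp y_v$, with $y_v\in2^\Z$. The Fourier transform of such a piece, and each of its invariant derivatives, is
\[
\ll\prod_vy_v^{b_v}(1+y_v|x|_v)^{-b_v-1}
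\]
for all $b_v\ge B_1+2$. The sum over $y$ is $\ll\prod|x|_v^{-b_v}$. Each bound involves only finitely many seminorms of $g$.
\end{proof}

We name the successive stages of \eqref{H}:
\[
g_1=\FF_1f,\qquad g_{j+1}=\FF_{c_j}\II_jg_j\quad(j\le n-2),\qquad g_n=\FF_{-1}\II_{n-1}g_{n-1}=H_cf .
\]

\begin{lem}\label{local}
Let $\lambda$ have index $(c,r)$. The integral \eqref{p} depends only on $f$, and does so continuously. If $g_1,\dots,g_{n-1}\in\Sch_0$, then $p_\lambda(f)=A(\lambda)H_cf(r)$.
\end{lem}

\begin{proof}
Starting from $\lambda^S_{n-1}=\lambda$, define by downward induction
\[
\lambda^R_{j-1}=\lambda^S_j\circ\pi(w_j),\qquad\lambda^S_j=\int_K\lambda^R_j\circ\pi(e_{j+1}(z))\,dz .
\]
We claim that $\lambda^S_j$ and $\lambda^R_j$ are continuous and transform by $\eta_j$ under $N_j$ and $N_{j+1}$, respectively. For the first step this is \eqref{flip}. In the second, translating $\xi$ by $e_j(x)$ multiplies the integrand by $\psi(c_jxz)$, because of \eqref{comm}. Differentiation in $x$ and moderate growth give rapid decay in $z$, hence continuity. The transformation law is then clear. By lemma \ref{decay} and Fubini's theorem, $\lambda^R_0(\xi)$ is the integral \eqref{p}.

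Suppose a functional $\ell$ transforms under $N_j$ by a character $\eta$. On $\Sch(N,E)$ it then has the form $\ell(\xi)=\langle\ell,\xi^\flat\rangle$, where $\langle\ell,\cdot\rangle$ is a tempered distribution on $K$ and
\[
\xi^\flat(x)=\int_{N_j}\xi(e_j(x)u)\,\eta(u)^{-1}du .
\]
Every Schwartz function is some $\xi^\flat$. For $(N_1,\eta_0)$, Fourier inversion gives $\xi^\flat=\FF_1f$. This proves the first assertion, and at the two ends we have
\begin{equation}\label{ends}
p_\lambda(f)=\langle\lambda^R_0,g_1\rangle,\qquad\langle\lambda^S_{n-1},g\rangle=A(\lambda)\,\FF_{-1}g(r).
\end{equation}

If $\xi$ has compact support in $e_j(K^\times)N_j$, so does $\pi(w_j)\xi$, since $e_j(x)w_j=b_j(x)e_j(-1/x)$. This identity and \eqref{flip} give $(\pi(w_j)\xi)^\flat=\II_j\xi^\flat$, with $\eta_j$ used on the left and $\eta_{j-1}$ on the right. By density,
\begin{equation}\label{inv}
\langle\lambda^R_{j-1},g\rangle=\langle\lambda^S_j,\II_jg\rangle\qquad(g\in\Sch_0).
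\end{equation}
Next let $\xi\in\Sch(N,E)$ and $\phi(x,y)=\int_{N_j\cap N_{j+1}}\xi(e_j(x)e_{j+1}(y)u)\eta_j(u)^{-1}du$. For $(N_j,\eta_j)$ we have $\xi^\flat(x)=\int\phi(x,y)\,dy$. For $(N_{j+1},\eta_j)$, \eqref{comm} gives
\[
\big(\pi(e_{j+1}(z))\xi\big)^\flat(y)=\int_K\phi(x,y+z)\,\psi(c_jxy)\,dx .
\]
This is a Schwartz function of $(y,z)$. Integrating in $z$, we find
\begin{equation}\label{fou}
\langle\lambda^S_j,g\rangle=\langle\lambda^R_j,\FF_{c_j}g\rangle\qquad(g\in\Sch(K,E)).
\end{equation}
The last assertion follows by applying \eqref{inv} and \eqref{fou} alternately between the two ends \eqref{ends}.
\end{proof}

We also need the effect of the torus. For $t\in T$ one has $J_k\circ\pi(t)=\delta(t)^{1/2}\sigma(t)J_{k\cdot t}$. It follows that
\begin{equation}\label{torus}
A(\lambda\circ\pi(t))=\delta(t)^{1/2}A(\lambda)\sigma(t),\qquad
p_{\lambda\circ\pi(t)}(f)=\delta(t)^{1/2}\big|\tfrac{t_n}{t_1}\big|\;p_\lambda\big(\sigma(t')f(\tfrac{t_n}{t_1}\,\cdot)\big),
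\end{equation}
where $t'=w^{-1}tw$ lifts $\diag(t_n,t_1,\dots,t_{n-1})$. For the second identity, move $t'$ past $u(0,z)$. This produces the Jacobian $\prod_{j=2}^{n-1}|t_j/t_n|$, and $\delta(t')^{1/2}=\delta(t)^{1/2}\prod_{j=1}^{n-1}|t_n/t_j|$.

For $y\in K_+$, or for $y\in K^\times$ near $1$, let $y^{(j)}\in T$ be the continuous lift of $y^{-1/n}\diag(1,\dots,y,\dots,1)$, with $y$ in position $j$ and $1^{(j)}=1$. Put $D_yf=|y|\,\sigma(y^{(1)})f(y\,\cdot)$. A special case of \eqref{torus} is
\begin{equation}\label{dil}
p_\lambda(D_yf)=\delta(y^{(n)})^{-1/2}\,p_{\lambda\circ\pi(y^{(n)})}(f).
\end{equation}
The relation $b_j(x)y^{(j)}=y^{(j+1)}b_j(xy)$ holds for matrices, and hence in $G$ by continuity in $y$. By induction on $j$,
\begin{equation}\label{cov}
\text{replacing $f$ by $D_yf$ replaces $g_j(x)$ by $\sigma(y^{(j)})\,g_j(x/y)$.}
\end{equation}

\begin{prop}\label{generic}
If $\lambda$ has index $(c,r)$ with $r\in K^\times$, then $p_\lambda(f)=A(\lambda)H_cf(r)$ for every $f\in\Sch(K,E)$.
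\end{prop}

\begin{proof}
In each variable $y_v$, the entries of the $\sigma(y^{(j)})$ are combinations of $y_v^\mu(\log y_v)^l$, with $l<\dim E$ and $\mu$ in a fixed finite set. Define $h_0$ on $\R_{>0}$ by
\[
\int_0^\infty h_0(y)\,y^s\,d^\times y=e^{s^2}\prod_\mu\big(\sin\pi(s-\mu)\big)^{\dim E}.
\]
The right side is entire and decays rapidly in vertical strips, so $h_0$ decays faster than any power at $0$ and $\infty$. Put $h(y)=\prod_vh_0(y_v)$ and $h*f=\int_{K_+}h(y)D_yf\,d^\times y$.

By \eqref{cov}, passing from $f$ to $h*f$ replaces $g_j(x)$ by $\int h(y)\sigma(y^{(j)})g_j(x/y)\,d^\times y$. If $g_j$ is a Schwartz function, this new function lies in $\Sch_0$. Indeed, each derivative of order $i$ in $x_v$, evaluated at $x_v=0$, contains the factor
\[
\int_0^\infty h_0(y_v)\,\sigma(y_v^{(j)})\,y_v^{-i}\,d^\times y_v=0 .
\]
Once $g_j\in\Sch_0$, the next stage $g_{j+1}$ is a Schwartz function. So after $n-1$ applications of $h$, all of $g_1,\dots,g_{n-1}$ lie in $\Sch_0$.

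Now consider the continuous function $\Theta(y)=p_\lambda(D_yf)-A(\lambda)H_c(D_yf)(r)$ on $K_+$. Lemmas \ref{space} and \ref{local} show that
\begin{equation}\label{conv}
\int_{K_+}h^{*(n-1)}(y)\,\Theta(yy')\,d^\times y=0\qquad\text{for all }y'\in K_+ .
\end{equation}
There is also a $B$ such that $\Theta(y)\ll\prod y_v^{b_v}$ whenever all $b_v\ge B$. For the second term of $\Theta$ this follows from \eqref{cov} and lemma \ref{space}. For the first, note that $\lambda\circ\pi(y^{(n)})$ has index $(c,r/y)$. So \eqref{dil}, moderate growth and lemma \ref{decay} give the bound $\prod_v\max(y_v,y_v^{-1})^B(1+\|r/y\|)^{-L}$ for every $L$. This suffices because $r\in K^\times$.

Thus $\Theta(y)\prod y_v^{-B-1}$ is integrable on $K_+$. By \eqref{conv}, its Fourier transform is annihilated by a power of the Mellin transform of $h$, which is nonzero almost everywhere. Hence $\Theta=0$. Take $y=1$.
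\end{proof}

\begin{prop}\label{degenerate}
If $\lambda$ has index $(c,0)$, the restriction of $p_\lambda$ to $K^\times$ is a finite combination of quasi-characters times monomials in the $\log|x|_v$. If $\sigma$ is irreducible, $p_\lambda$ satisfies \eqref{euler}.
\end{prop}

\begin{proof}
The Harish-Chandra module of $I(\sigma)$ is dense, and is finitely generated over the enveloping algebra of $N$ \cite{CO}. So the functionals of index $(c,0)$ form a finite dimensional space. Any lift of $\diag(y^{-1},\dots,y^{-1},y^{n-1})$, $y\in K^\times$, preserves this space. By \eqref{torus}, the dilates of the matrix entries of $p_\lambda$ by $n$-th powers span a finite dimensional space. The $n$-th powers have finite index in $K^\times$, so these entries are finite functions on $K^\times$. That is the first assertion.

Let $\sigma$ be irreducible, and let $\mathfrak l\oplus\mathfrak u$ be the upper parabolic subalgebra of type $(n-1,1)$ at the embedding $\iota$. The functional $\lambda$ factors through $I(\sigma)/\mathfrak uI(\sigma)$. There the center of $U(\mathfrak{sl}_n)$ acts through the Harish-Chandra homomorphism to the center of $U(\mathfrak l)$. In the usual shifted coordinates $X_1,\dots,X_n$, with sum zero, this homomorphism is the inclusion of the symmetric polynomials into those symmetric in $X_1,\dots,X_{n-1}$. A symmetric polynomial acts by its value at $\nu$. The identity $\prod_j(X_n-X_j)=0$ therefore shows that $\prod_j(X_n-\nu_j)$ acts by zero.

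The element $X_n$ generates the action $y\mapsto\delta(y^{(n)})^{-1/2}\pi(y^{(n)})$. By \eqref{dil} it acts on $p_\lambda$ as the transpose of the generator of $D_y$, which is $\nu_1-x_\iota\,\partial/\partial x_\iota$.
\end{proof}

\section{Classical proof of the formula}

Let $V^\fa_k$ be the space of vectors in $V$ on which $\rho(g_\fa^{-1}\upsilon g_\fa)$ acts by $\psi_k(\upsilon)$ for every $\upsilon\in N\cap g_\fa\G g_\fa^{-1}$. It contains the image of $\tau^{g_\fa}_k$. It is zero unless $\psi_k^M$ is trivial on that group, and so unless $k$ lies in a fixed lattice.

\begin{lem}\label{bruhat}
Let $x$ belong to $\fQ$. Then $\gamma^{-1}g_\fa\in\G$, and $\gamma=\upsilon\,t\,w\,u(x)$ with $\upsilon\in N\cap G_F$ and $\upsilon_{j,j+1}=\bar s_js_{j+1}/q_j$. The restriction of $\psi_k(\upsilon)\rho(\gamma^{-1}g_\fa)$ to $V^\fa_k$ depends only on $x$ modulo $M\OO^{n-1}$.
\end{lem}

\begin{proof}
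The upper right entry of the block $\gamma_j$ is $(s_j\bar s_j-1)/q_j\in\fa_j\fa_{j-1}^{-1}$. So $\gamma_j$ maps $\fa_{j-1}\fa_j^{-1}\oplus\fa_j$ into $\fa_{j-1}\oplus\OO$, and onto it by comparison of determinants. Applying this for $j=n-1,\dots,1$, we see that $\gamma$ and $g_\fa$ carry the same lattice onto $\OO^n$. This proves the first assertion.

Let $\epsilon_i$ be the unit row vectors, and put $v_0=\epsilon_1$, $v_j=q_jv_{j-1}+s_j\epsilon_{j+1}$. The last row of the matrix $\gamma$ is $v_{n-1}=Q(1,x_1,\dots,x_{n-1})$. For $j<n$ its $j$-th row is $(\bar s_jv_j-\epsilon_{j+1})/q_j$. The rows of $t\,w\,u(x)$ are the $-\epsilon_{j+1}/q_j$, followed by $v_{n-1}$. Since
\[
v_j=s_{j+1}(-\epsilon_{j+2}/q_{j+1})+v_{j+1}/q_{j+1},
\]
the factorization holds for matrices, with the stated $\upsilon_{j,j+1}$. This computation is valid for all $s_j,\bar s_j\in K$, and $\upsilon$ depends on them continuously. At $s=\bar s=0$ the factorization holds in $G$ by the definition of $t$. Hence it always holds in $G$.

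Finally, replace $x$ by $x+l$ with $l\in M\OO^{n-1}$, and make any new choice of the $\bar s_j$. Then $\gamma$ becomes $\upsilon_0\gamma u(l)$ and $\upsilon$ becomes $\upsilon_0\upsilon$, for some $\upsilon_0\in N\cap g_\fa\G g_\fa^{-1}$. We have $\rho(u(l))=1$, and the two contributions of $\upsilon_0$ cancel on $V^\fa_k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Each $x\in F^{n-1}$ belongs to exactly one chain. Lemma \ref{bruhat} gives $\tau^{wu(x)}=\rho(\gamma^{-1}g_\fa)\,\tau^{g_\fa}\circ\pi(\upsilon t)$. Since $(d,r)\cdot t=(c,r/(q_{n-1}Q))$, equation \eqref{borel} yields
\begin{equation}\label{translate}
\tau^{wu(x)}_{(c,\,r/(q_{n-1}Q))}=\psi_{(d,r)}(\upsilon)\,\rho(\gamma^{-1}g_\fa)\,\tau^{g_\fa}_{(d,r)}\circ\pi(t).
\end{equation}
This vanishes unless every $d_j=c_jq_j/q_{j+1}$ lies in a fixed fractional ideal. In that case $\fq_{j+1}$ divides the product of $\fq_j$ with an ideal depending only on $c$, $F$ and $\rho$. So when $x_1=\alpha$, only finitely many chains, and finitely many $x$ modulo $M$, make \eqref{translate} nonzero for some $r$.

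Conjugation by $(w_{j-1}\cdots w_1)^{-1}$ takes $e_j(x)$ to $e_{1,j+1}(x)$. Therefore
\[
w_{n-1}e_{n-1}(x_{n-1})\cdots w_1e_1(x_1)=w\,u(x).
\]
For the same reason the translate of $\tau$ by $w_je_j(x_j)\cdots w_1e_1(x_1)$ is invariant under $e_{j+1}(M\OO)$. We may thus start from $R_0(\tau^{e_1(\alpha)})$ and apply the identities of lemma \ref{chain} alternately until $S_{n-1}$ is reached. With \eqref{borel}, this gives for every $\xi\in I(\sigma)$
\begin{equation}\label{smooth}
\sum_{r\in F}\psi(-r\alpha)\,\tau_{(r,c)}(\xi)=\vol(K/M\OO)^{2-n}\sum_x\sum_{y\in F}\int_{K^{n-2}}\tau^{wu(x)}_{(c,y)}\big(\pi(w\,u(0,z))\xi\big)\,dz,
\end{equation}
where $x_1=\alpha$ and $x_2,\dots,x_{n-1}\in F/M\OO$. We have reordered the sums and integrals, which is justified as follows. Only finitely many $x$ contribute. For each of them $y$ runs over a lattice, and the $\tau^{wu(x)}_{(c,y)}$ are bounded by one seminorm, being averages over one compact set. So lemma \ref{decay} gives absolute convergence.

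Choose $\xi\in\Sch(N,E)$ with $J_{(\cdot,c)}\xi=f$. The left side of \eqref{smooth} becomes that of the theorem. Each integral on the right is $p_\lambda(f)$ for a functional $\lambda$ as in \eqref{translate}. For $r\ne0$, evaluate it by proposition \ref{generic} and the first identity in \eqref{torus}. For $r=0$ use the second identity, with $t_n/t_1=q_1Q$. The sum over the $x$ in one chain, together with the volume factor, produces $|Q_1\cdots Q_{n-2}|\,S_\fQ(\alpha;d,r)$. Since $\delta(t)^{1/2}=|Q_1\cdots Q_{n-1}|^{-1}$, the formula follows.

The character $\psi_{(d,0)}$ is trivial on the unipotent radical of type $(n-1,1)$. So $\tau^{g_\fa}_{(d,0)}$ is a component of the corresponding constant term, and vanishes with it. The other assertions about $P^\fa_d$ are proposition \ref{degenerate}.
\end{proof}

\begin{proof}[Proof of corollary \ref{overQ}]
Put $f_0=f/\chi_1$ and $C=c_1\cdots c_{n-2}$. Written out, $H_cf_0(y)$ is the repeated integral
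\[
\int f_0(x_0)\,e\Big(-\frac{x_0}{x_1}-\sum_{j=1}^{n-2}\frac{c_jx_j}{x_{j+1}}-yx_{n-1}\Big)\,dx_0\prod_{j=1}^{n-1}\frac{\chi_j(x_j)}{\chi_{j+1}(x_j)}\frac{dx_j}{|x_j|}.
\]
Take the $n$ terms of the phase as the new variables $-y_1,\dots,-y_n$. This amounts to a rescaling in each Fourier transform, and gives
\[
H_cf_0(y)=|Cy|^{-1}\chi_n(y)\prod_{j=1}^{n-2}\chi_{j+1}(c_j)\;f^\natural(Cy).
\]
Apply the theorem to $f_0$ and divide by $\prod_j(\chi_1\cdots\chi_{j+1})(c_j)$. For $y=r/(q_{n-1}Q)$ we have
\[
Cy=r\Delta,\qquad|QCy|^{-1}=\frac q{|r|d_1\cdots d_{n-2}},\qquad q_1Q=\frac{d_1\cdots d_{n-2}}\Delta .
\]
Because $d_j/c_j=q_j/q_{j+1}$, the arguments of each $\chi_i$ multiply to $r/q_{n-1}$ in the terms $r\ne0$, and to $1/q_{n-1}$ in the term $r=0$. Since $\prod\chi_i=1$, the characters cancel.
\end{proof}

\begin{proof}[Proof of corollary \ref{poles}]
The $\tau_k$ are bounded by one seminorm. Applying them to $\psi_k\xi$ with $\xi\in C_c^\infty(N,E)$ shows that $A_k$ grows at most polynomially. So the series converges in a right half plane. Take $f\in C_c^\infty(\R_{>0},E)$ and put $\theta(y)=\sum_re(-r\alpha)A_{(r,c)}f(yr)$, which vanishes for large $y$. By the theorem, \eqref{cov} and lemma \ref{space},
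\[
\theta(y)=\int_0^\infty P(x)f(yx)\,dx+O(y^L)\qquad(y\to0)
\]
for every $L$, where $P$ solves \eqref{euler}. Hence $\prod_j(s-1+\nu_j)\int_0^\infty\theta(y)y^{s+\nu_1}d^\times y$ is entire. The integral is the Dirichlet series applied to the Mellin transform of $f$. Near any given $s$, such Mellin transforms supply a holomorphic basis of $E$.
\end{proof}

\section{Adelic evaluation of the hyperkloosterman sums}\label{sec:adelic}

Suppose that $F$ contains the group $\mu_m$ of $m$-th roots of unity. We recall some facts from \cite{Mat}. For a finite place $v$ there is a central extension $G_v$ of $SL(n,F_v)$ by $\mu_m$, in which the $e_{ij}$ lift canonically. In it the elements $h_j(x)=w_j(-1/x)w_j(-1)^{-1}$ satisfy $h_j(x)h_j(y)=(x,y)_v\,h_j(xy)$. Here $(\,,)_v$ is the Hilbert symbol, normalized so that $(s,q)_v=(s/\fp_v)_m^{\ord_vq}$ when $s$ is a unit and $v\nmid m$. For $v\nmid m$ the $e_{ij}(\OO_v)$ generate a copy $U_v$ of $SL(n,\OO_v)$. The $G_v$ combine into an $m$-fold cover $G_{\rm fin}$ of $SL(n)$ over the finite adeles. By the product formula for the Hilbert symbol, $e_{ij}(x)\mapsto(e_{ij}(x))_v$ extends to a homomorphism $G_F\to G_{\rm fin}$.

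We say that $\rho$ has \emph{degree} $m$ if it is the pullback of a continuous representation $\rho_{\rm fin}$ of the preimage of $\prod_vSL(n,\OO_v)$, in which $\mu_m$ acts by an injective character $\varepsilon$. Congruence subgroups correspond to $m=1$, and half-integral weight over $\Q$ to $m=2$. By the solution of the congruence subgroup problem \cite{BMS}, together with \cite{De} when $F$ has real places, every irreducible $\rho$ with finite image has some degree $m$.

For such a $\rho$, fix a finite set $\Sigma$ of finite places with the following properties. Outside $\Sigma$, the integers $m$ and $M$, the different and the class representatives are units, and $\rho_{\rm fin}$ is trivial on $U_v$. Moreover each $g_\fa$ maps into $\prod_{v\in\Sigma}G_v\prod_{v\notin\Sigma}U_v$. Let $\OO_\Sigma$ be the ring of $\Sigma$-integers and $\fq'_j$ the part of $\fq_j$ prime to $\Sigma$. On $F$ the character $\psi$ is a product of characters of the finite completions. Write it accordingly as $\psi_\Sigma\psi'$, so that $\psi'$ is trivial on $\OO_\Sigma$. If $V^\fa_k\ne0$ then $k\in\OO_\Sigma^{n-1}$. In particular we may assume $c_j\in\OO_\Sigma$, for otherwise all $A_{(r,c)}$ vanish.

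\begin{thm}\label{kl}
Let $\rho$ have degree $m$, let $k=(d,r)$ be as in theorem \ref{main}, and suppose $V^\fa_k\ne0$. On this space $S_\fQ(\alpha;k)=\Kl\cdot S_\Sigma$, where
\[
\Kl=\sum_{\substack{s_j\in(\OO_\Sigma/q_j\OO_\Sigma)^\times\\2\le j\le n-1}}\ \prod_{j=1}^{n-1}\varepsilon\Big(\Big(\frac{s_j}{\fq_j'}\Big)_{\!m}\Big)\,\psi'\Big(\frac{k_j\bar s_js_{j+1}}{q_j}\Big),
\]
and $S_\Sigma$ is a sum over residue classes at the primes in $\Sigma$, with
$\|S_\Sigma\|\ll_{F,\rho,\Sigma}\prod_{j\ge2}\Nm(\fq_j/\fq_j')$.
\end{thm}

\begin{proof}
Let $v\notin\Sigma$, and consider the element of $G_v$ given by the word that defines $\gamma_j$. We drop the subscript $j$. If $q$ is a unit at $v$, this element lies in $U_v$. Otherwise $s$ is a unit. From $e_{j+1,j}(q/s)=e(s/q)w(q/s)e(s/q)$ and $(1/s,-s/q)_v=(s,q)_v$ we get
\[
e\Big(\frac{s\bar s-1}{sq}\Big)\,h(1/s)\,e_{j+1,j}(q/s)=(s,q)_v\;e(\bar s/q)\,w(q)\,e(s/q).
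\]
The left side lies in $U_v$. Consequently each summand of \eqref{S} is a summand of $\Kl$ times
\begin{equation}\label{bad}
\psi_\Sigma\Big(\sum_jk_j\bar s_js_{j+1}/q_j\Big)\,\rho_{\rm fin}(\gamma_\Sigma^{-1}g_{\fa,\Sigma}),
\end{equation}
where $\gamma_\Sigma$ is the word for $\gamma$ evaluated at the places in $\Sigma$. The summands of $\Kl$ depend on $s_j$ and $\bar s_j$ only modulo $q_j\OO_\Sigma$, because $k_j$ and $d_jq_{j+1}/q_j=c_j$ lie in $\OO_\Sigma$. By lemma \ref{bruhat}, the restriction of \eqref{bad} to $V^\fa_k$ is therefore a function of the classes $s_j\in\fa_j^{-1}/MQ_j\OO$.

By the Chinese remainder theorem, this group is the product of its $\Sigma$-part and $\OO_\Sigma/Q_j\OO_\Sigma$. The condition $s_j\fa_j+\fq_j=\OO$ splits in the same way. Two tuples with the same $\Sigma$-parts have representatives $s_j,\bar s_j$ that are arbitrarily close at the places in $\Sigma$, and \eqref{bad} is locally constant for that topology. So \eqref{bad} depends only on the $\Sigma$-parts, and the sum factors.

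Each class modulo $q_j\OO_\Sigma$ occurs $\Nm(\fq'_1\cdots\fq'_{j-1})$ times. The $\Sigma$-part has $|M|\prod_{i\le j}\Nm(\fq_i/\fq'_i)$ elements. Dividing by $\vol(K/MQ_{j-1}\OO)\asymp\Nm\fQ_{j-1}$ gives the bound.
\end{proof}

Suppose for example that all $\fq'_j$ equal one prime $\fp$, which divides no $k_j$. Let $\kappa=\varepsilon((\cdot/\fp)_m)$ and $\psi_\fp(y)=\psi'(y/q_1)$, regarded as characters of the residue field. Substitute $y_j=(k_jq_1/q_j)\bar s_js_{j+1}$. Up to a root of unity, $\Kl$ becomes
\[
\sum_{y_1\cdots y_{n-1}=z}\ \prod_{j=1}^{n-1}\kappa(y_j)^{-j}\psi_\fp(y_j),\qquad z=\bar s_1\prod_j\frac{k_jq_1}{q_j}.
\]
By Deligne's bound \cite[theorem 4.1.1]{Ka}, its absolute value is at most $(n-1)\Nm\fp^{(n-2)/2}$. If $n-1=ml$, its Mellin transform in $z$ at a character $\chi$ is $\prod_{i\bmod m}g(\chi\kappa^i)^l$, where $g$ denotes the Gauss sum. The Hasse--Davenport relation reads $\prod_{i\bmod m}g(\chi\kappa^i)=\chi(m)^{-m}g(\chi^m)\prod_{i=1}^{m-1}g(\kappa^i)$. As in \cite{Duke} and \cite[\S5.6]{Ka}, it turns the sum into
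\[
\prod_{i=1}^{m-1}g(\kappa^i)^l\sum_{(y_1\cdots y_l)^m=z}\psi_\fp\big(m(y_1+\dots+y_l)\big).
\]
For $m=n-1$ only the $m$-th roots of $z$ remain.

\appendix
\section{Appendix: the term $r=0$ for Eisenstein series}

We keep the notation of corollary \ref{overQ}, with $\rho$ trivial. Suppose that the $a_k$ are the coefficients of a normalized Hecke eigenform for $GL(n,\Z)$. Thus $a_k$ is even in each index and is a product of Schur polynomials,
\[
a_k=\prod_p\mathrm s_\ell(\beta_{p,1},\dots,\beta_{p,n}),\qquad\ell_j=\ord_p(k_j\cdots k_{n-1}),\quad\ell_n=0,\quad\prod_i\beta_{p,i}=1 .
\]

\begin{prop}
Suppose that $\beta_{p,1}=p^\mu$ for all $p$, so that $L(s)=\sum_{r>0}a_{r,1,\dots,1}r^{-s}$ factors as $\zeta(s-\mu)L_1(s)$. Suppose also that $L_1$ is holomorphic at $1+\mu$. On $\R^\times$, the part of $\mathbf a_d$ with exponent $\mu$ is then
\[
L_1(1+\mu)\,b_d\,|d_1\cdots d_{n-2}\,x|^\mu,\qquad b_d=\prod_p\mathrm s_{\ell'}(\beta_{p,2},\dots,\beta_{p,n}),
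\]
where $\ell'_j=\ord_p(d_j\cdots d_{n-2})$ and $\ell'_{n-1}=0$.
\end{prop}

\begin{proof}
Take $q=1$, and put
\[
Z_c(s)=\sum_{r>0}a_{r,c}r^{-s},\qquad\widetilde Z_c(s)=\sum_d\frac{\Delta^s}{d_1\cdots d_{n-2}}\sum_{r>0}S(d,r)\,a_{d,r}\,r^{s-1}.
\]
Summing over $s_2,\dots,s_{n-1}$ in this order shows that $S(d,r)$ is the Ramanujan sum of modulus $q_{n-1}$ at $r$, times a factor independent of $r$. Apply corollary \ref{overQ} to $f(y\,\cdot)$, with $f\in C_c^\infty(\R^\times)$ even, and split the Mellin integral in $y$ at $y=1$. The term $r=0$ is a finite function of $y$. So $Z_c(s)\int f(x)|x|^sd^\times x$ and $\widetilde Z_c(s)\int f^\natural(x)|x|^{-s}d^\times x$ have the same meromorphic continuation.

Apart from the constant factor, the inner sum in $\widetilde Z_c$ is an Euler product. If the $\beta_i=\beta_{p,i}$ are distinct, Weyl's character formula gives the $p$-part of $a_{d,r}$ as
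\[
\sum_i\beta_i^{-\ord_pr}\ \mathrm s_{\ell'}\big((\beta_j)_{j\ne i}\big)\prod_{j\ne i}(1-\beta_i/\beta_j)^{-1}.
\]
For large $\ord_pr$, the $p$-part of the Ramanujan sum equals its value at $r=0$. Hence the Euler factor, multiplied by $\prod_j(1-X/\beta_j)$, is a polynomial in $X=p^{s-1}$. At $X=\beta_1$ it equals that value times $\mathrm s_{\ell'}(\beta_2,\dots,\beta_n)$. By continuity this remains true when some $\beta_i$ coincide. The polynomial is $1$ for almost all $p$.

Therefore $Z_c/L=\widetilde Z_c/\widetilde Z_{(1,\dots,1)}$ is entire, and $Z_c$ has at most a simple pole at $1+\mu$, with residue
\[
L_1(1+\mu)\sum_dS(d,0)\,b_d\,\frac{\Delta^{1+\mu}}{d_1\cdots d_{n-2}} .
\]
As in the proof of corollary \ref{poles}, this principal part determines, on each half line, the part with exponent $\mu$ of $\sum_dS(d,0)\,\mathbf a_d\big(f(d_1\cdots d_{n-2}\Delta^{-1}\,\cdot)\big)$. The stated densities satisfy the resulting equations, one for each $c$. The system is triangular: $d_1\cdots d_j$ divides $c_1\cdots c_j$ for all $j$, and the term $d=c$ is $\mathbf a_c(f)$. So the solution is unique.
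\end{proof}

\end{document}
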